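# Which F-manifolds are Frobenius manifolds?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a germ of a generically semisimple F-manifold has a compatible flat structure in Manin's sense, or a Frobenius structure. Suppose its tangent algebra is a Frobenius algebra and at most two sheets of its spectral cover meet in codimension one. We prove that it is then a homogeneous Frobenius manifold, that its Stokes multipliers are algebraic integers, and that it carries a polarized mixed Hodge structure. This extends the existence theorem of K. Saito and M. Saito from smooth spectral covers to all normal Gorenstein ones. Without the hypothesis on sheets, existence fails: we disprove the David–Hertling conjecture in every dimension at least 3.

## 1. Problem and results

All F-manifolds $(M,\circ,e)$ are complex, of dimension $n$, with unit $e$. Put $C(X)=X\circ$.

A *compatible flat structure* [Ma05] is a flat torsion-free connection $D$ with $De=0$ and $DC=0$. Equivalently, the structure constants in flat coordinates are $\partial_a\partial_bF^c$. It is a *Frobenius structure* if $D$ is the Levi-Civita connection of an invariant metric $\eta$. An *Euler field* satisfies $\mathrm{Lie}_E(\circ)=\circ$. A Frobenius structure is *homogeneous* if $\mathrm{Lie}_E\eta\in\mathbb C\eta$.

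Manin showed that much of Dubrovin's theory needs only a compatible flat structure. The basic remaining question is which F-manifolds have these structures. A Frobenius structure clearly requires the tangent algebras to be Frobenius algebras.

We use the following facts from [He02, Ch. 2–5].

- The *spectrum* $L=\operatorname{Specan}(\mathcal T_M,\circ)\subset T^*M$ is finite and flat over $M$. Generically semisimple F-manifolds are the multiplications for which $L$ is reduced and Lagrangian. Their non-semisimple points form a hypersurface, the *caustic*.
- A germ is a product of *irreducible* germs, one for each local factor of $T_0M$. The irreducible generically semisimple germs of dimension at most 2 are $A_1$ and $I_2(m)$, $m\ge3$. The latter has coordinates $(t,x)$ with $e=\partial_t$ and $\partial_x\circ\partial_x=x^{m-2}e$.
- $L$ is smooth exactly when the irreducible factors are bases of universal unfoldings of isolated hypersurface singularities.

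**Previous results.** Homogeneous Frobenius structures exist on irreducible germs with smooth $L$, by the theory of primitive forms [SaK83, SaM89]. They also exist on Coxeter orbit spaces [Du96]. The case where $E\circ$ is a regular endomorphism is treated in [DH17].

David and Hertling conjectured that every irreducible generically semisimple germ carries a (T)-structure, and a (TE)-structure if it has an Euler field [DH19, Conjecture 7.2]. These notions are recalled in §2. The first assertion is equivalent to the existence of a compatible flat structure. They proved the conjecture for $n=2$. Their earlier [DH16, Conjecture 3.5] concerns (TEP)-structures when $T_0M$ is a Frobenius algebra.

**New results.** Let $\Sigma$ be the analytic set of points where $T_tM$ has at most $n-2$ maximal ideals. Consider the condition
$$\operatorname{codim}\Sigma\ge2.\tag{$*$}$$
It says that $M$ is of type $I_2(m)\times A_1^{n-2}$ at the generic point of each component of the caustic. Let $\Lambda\subset\mathbb R$ be the ring generated by the corresponding numbers $2\cos(\pi/m)$. If $L$ is normal, it is smooth in codimension one, so $(*)$ holds with all $m=3$, and $\Lambda=\mathbb Z$.

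**Theorem A.** *Let $(M,0)$ be an irreducible generically semisimple germ satisfying $(*)$, with $T_0M$ a Frobenius algebra. It has an Euler field $E$ with $E\circ$ nilpotent at $0$, and:*

1. *It carries a convergent (TEP)-structure $H$, unique up to isomorphism.*
2. *All Stokes multipliers of $H$ lie in $\Lambda$.*
3. *The fibre of $H$ at $0$ is regular singular and defines a polarized mixed Hodge structure.*
4. *$M$ has a homogeneous Frobenius structure.*

**Theorem B.**

1. *For every $n\ge3$ there is an irreducible generically semisimple germ with Euler field that has no (T)-structure and no compatible flat structure, even formally.*
2. *There is a 5-dimensional irreducible generically semisimple germ with Euler field and Frobenius tangent algebras that has no (TEP)-structure and no Frobenius structure, even formally.*

So [DH19, Conjecture 7.2] is false, and $(*)$ cannot be dropped from Theorem A.

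**Theorem C.** *Let $(M,0)$ be an irreducible germ whose spectrum is nonsingular in codimension two. Then $M$ has a compatible flat structure if and only if $L$ is $\mathbb Q$-Gorenstein.*

**Corollary D.** *Up to a smooth factor, every normal Gorenstein Lagrangian singularity is the spectrum of a homogeneous Frobenius manifold.*

In Theorem A there is no function whose periods could supply $H$. We construct $H$ outside $\Sigma$ and extend it. Extension across codimension three is covered by Kashiwara and Vilonen [KV14]. In codimension two there is an obstruction at every order. We show that all these obstructions vanish when a single Chern–Simons number does, and that the F-manifold identity forces this number to be zero.

## 2. From connections to flat structures

We use series $\sum a_k(t)z^k$ with holomorphic coefficients. They may be *formal*, *Gevrey* ($|a_k|\le c^{k+1}k!$ locally uniformly), or *convergent*.

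A *(T)-structure* over $M$ is a locally free module $H$ over one of these rings, with a flat connection $\nabla:H\to z^{-1}\Omega^1_M\otimes H$ and an identification $H/zH=\mathcal T_M$ under which $z\nabla$ induces $C$.

It is a *(TE)-structure* if the flat connection extends to the $z$-direction, with $z^2\nabla_{\partial_z}$ preserving $H$ and inducing $-E\circ$.

A *(TEP)-structure* also has a flat nondegenerate pairing $P$ between the fibres at $z$ and $-z$, with $P(a,b)(z)=P(b,a)(-z)$. This induces an invariant metric $g$ on $\mathcal T_M$.

In a frame we write $\nabla=d+z^{-1}A+z^{-2}B\,dz$. The restriction of $H$ to $0\in M$ is denoted $H_0$. A $g$-orthonormal frame lifts to a $P$-orthonormal one: correct any lift by $P(-z)^{-1/2}$.

A compatible flat structure gives the (T)-structure $D+z^{-1}C$. The converse below combines Manin's primitive sections [Ma05, §4] with a Gevrey normal form in the spirit of [Mal83].

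**Lemma 1.** *Let $H$ be a (T)-structure over $(M,0)$.*

*(a) Every frame of $H_0$ extends to a frame over $\mathbb C[[t,z]]$ in which $A$ is independent of $z$. If $H$ and the initial frame are Gevrey, so is the extension.*

*(b) $M$ has a formal compatible flat structure, which can be chosen Frobenius if $H$ is a (TEP)-structure. It is holomorphic if $H$ is Gevrey.*

*(c) Suppose the germ is irreducible, $H$ is a Gevrey (TEP)-structure, and $H_0$ has a frame with $P$ constant, $B=B_0+zB_1$ and $B_1$ diagonal. Then the Frobenius structure can be chosen homogeneous.*

*Proof.* (a) Put $\mathcal R=\sum t_i\partial_i$ and $a=A(\mathcal R)$. Solve
$$z\,\mathcal R\gamma=\gamma\gamma_0^{-1}a_0\gamma_0-a\gamma,\qquad \gamma|_{t=0}=1,$$
where the subscript $0$ means $z=0$. The right side is divisible by $z$, and $a$ vanishes at $t=0$. So the equation determines $\gamma$ by induction on the degree in $t$.

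After the gauge transformation $\gamma$, the new $a$ is independent of $z$. Flatness then gives $\mathrm{Lie}_{\mathcal R}A_k=-[a,A_{k+1}]$ for $k\ge1$. Induction on the order of vanishing in $t$ shows that these $A_k$ are zero.

For convergence, write $f=\sum f_{j,k}z^k$ with $f_{j,k}$ homogeneous of degree $j$ in $t$. Put $|f|=\sum\|f_{j,k}\|s^j\rho^k/k!$, using supremum norms on the unit polydisc. Then $f$ is Gevrey exactly when $|f|$ converges. Products are majorized by products, $\mathcal R$ becomes $s\partial_s$, and division by $z$ becomes $\partial_\rho$. With $\Gamma=|\gamma-1|$ and $|a|=sb$, we obtain the coefficientwise inequality
$$\partial_s\Gamma\ll\partial_\rho\Big[b\Big(\frac{(1+\Gamma)^2}{1-\Gamma}+1+\Gamma\Big)\Big],\qquad\Gamma|_{s=0}=0 .$$
The corresponding equation has a convergent solution by Cauchy–Kovalevskaya, and this solution majorizes $\Gamma$.

(b) In the new frame $dA=0$. Choose a constant vector $\zeta$ that represents an invertible element of $T_0M$, and define coordinates by $d\tau=A\zeta$. Then $d\tau(e)=\zeta$ and $d\tau(X\circ Y)=A(X)\,d\tau(Y)$. So $\tau$ defines a compatible flat structure.

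If there is a pairing, start with a frame of $H_0$ in which it is constant. The equations $dP_k=A^TP_{k+1}-P_{k+1}A$ and the same induction show that $P$ is constant everywhere. Put $\eta=P(d\tau,d\tau)$.

(c) Flatness gives
$$dB+z^{-1}[A,B]+A=0.\tag{1}$$
As before, $B_k=0$ for $k\ge2$, and $B_1$ is constant. Since $T_0M$ is local, some eigenvector $\zeta$ of $B_1$ represents an invertible element, say $B_1\zeta=\mu\zeta$. From $E\tau=-B_0\zeta$ and (1) we get $d(E\tau)=(1+\mu-B_1)\,d\tau$. As $B_1$ is $P$-skew, $\mathrm{Lie}_E\eta=2(1+\mu)\eta$. ∎

## 3. The canonical structure outside $\Sigma$

In §§3–6, $M$ is a small representative of a germ as in Theorem A, with $n\ge2$. The case $n=1$ is trivial.

Off the caustic there is an Euler field $E$ such that the eigenvalues $u_i$ of $E\circ$ tend to $0$ at the origin [He02, Lemma 3.4]. Near a caustic point outside $\Sigma$, it differs from a holomorphic Euler field by a constant combination of the units of the factors. So it extends there, and then across $\Sigma$ by Hartogs' theorem. This argument uses only $(*)$. Call a point *tame* if the $u_i$ are distinct.

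Choose a closed 1-form $\epsilon$ such that $g(X,Y)=\epsilon(X\circ Y)$ is nondegenerate. By [He02, Theorem 2.15], the F-manifold identity implies that the Levi-Civita connection $D$ of $g$ satisfies
$$DC=0.\tag{2}$$
In general $D$ is not flat.

Near a point outside $\Sigma$, define the *model* (TEP)-structure as a direct sum of blocks, one for each factor of $M$.

- For $A_1$, take a generator $f$ with $\nabla f=d(u/z)f$ and $P(f,f)=1$.
- For $I_2(m)$, with Euler field $t\partial_t+\frac2mx\partial_x$, put $\alpha=\frac12-\frac1m$ and $\nabla'=\nabla-d(t/z)$. Take a basis $v,w$ killed by $\nabla'_{\partial_t}$, with
$$z\nabla'_{\partial_x}(v,w)=(w,\,x^{m-2}v),\qquad \nabla'_{z\partial_z+\frac2mx\partial_x}(v,w)=(-\alpha v,\,\alpha w),$$
$$P(v,v)=P(w,w)=0,\qquad P(v,w)=1 .$$

Two invariant metrics differ by an invertible vector field, which locally has a square root. So we can identify the model modulo $z$ with $\mathcal T_M$ in such a way that it induces $g$.

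**Lemma 2.** *On any open subset of $M$, two formal (TEP)-structures inducing $g$ have a unique isomorphism that is the identity modulo $z$. If both structures are Gevrey, so is the isomorphism.*

*Proof.* First work over the completed local ring at a point $t^0\notin\Sigma$. We show that every structure is isomorphic to the model.

Choose $X$ so that $X\circ$ has different eigenvalues on different factors. Block-diagonalize $z\nabla_X$ order by order in $z$. The other connection matrices and the pairing are then block diagonal too, since their lowest off-diagonal terms would intertwine blocks of $X\circ$ with disjoint spectra.

Let $E'$ be the Euler field vanishing at $t^0$. On a block where $E\circ$ has eigenvalue $c$ at $t^0$, consider
$$\mathcal D=\nabla_{z\partial_z+E'}+c/z .$$
This operator has no pole and is compatible with $P$. The variable $z$ and all centred coordinates have positive weight: $2/m$ for $x$, and $1$ for the others.

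On the central fibre of a rank one block, $\mathcal D=0$. On that of a rank two block, $\mathcal D$ is traceless, and $[\mathcal D,z\nabla_{\partial_x}]=2\alpha z\nabla_{\partial_x}$. So its eigenvalues are $\mp\alpha$, and the lower eigenvector generates the fibre. In both cases the lowest eigenvector lifts to an exact eigenvector $v$.

If $e_j$ is the unit of a factor, then $z\nabla_{e_j}v$ has the same weight as $v$ and is congruent to $v$ or $0$ modulo $z$. It therefore equals $v$ or $0$. This settles rank one.

In rank two put $w=z\nabla_{\partial_x}v$. By weights, $P(v,v)=0$, $P(v,w)$ is a nonzero constant, and $z\nabla_{\partial_x}w=(x^{m-2}+zq(x))v$. Differentiating $P(v,w)$ gives $P(w,w)=0$. Differentiating $P(w,w)$ then gives $q=0$.

After scaling $v$ we have an isomorphism with the model. Modulo $z$ it is multiplication by a square root of $e$, which is a sign on each block and can be corrected.

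Next work at a tame point, in orthonormal frames lifting the normalized idempotents. Then $B_0=-U$ with $U=\operatorname{diag}(u_i)$, and $B_1$ has zero diagonal. An isomorphism $1+zR_1+\cdots$ satisfies
$$[U,R_{k+1}]=kR_k+\sum_{j\ge1}\big(B'_jR_{k+1-j}-R_{k+1-j}B_j\big).\tag{3}$$
The off-diagonal part determines that of $R_{k+1}$. For $k\ge1$, the diagonal part determines that of $R_k$. So the solution is unique, over any extension of the field of meromorphic functions, and its coefficients are meromorphic.

By the first part, these coefficients are formal power series at each point outside $\Sigma$. Hence they are holomorphic there, and everywhere by Hartogs' theorem.

If $B$ and $B'$ are Gevrey, induction in (3), using $j!\,l!\le(j+l)!$, gives Gevrey bounds on compact sets of tame points. The maximum principle on small discs with tame boundary extends these bounds to all points. ∎

The models therefore glue to a Gevrey (TEP)-structure $\mathcal H$ on $M\setminus\Sigma$.

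## 4. Harmonic frames

Let $H$ be a convergent (TEP)-structure, continued flatly to all $z\ne0$. At a tame point, Lemma 2 gives a formal orthonormal frame $f$ with $\nabla f_i=d(u_i/z)f_i$.

Across a ray containing differences $u_i-u_j$, the Borel sums of $fe^{-U/z}$ jump by a Stokes factor $1+\sum s_{ij}E_{ij}$, the sum being over those pairs. The $s_{ij}$ are the *Stokes multipliers*. The ordered product of the factors in a sector is constant in $t$ as long as no such ray crosses its boundary.

If all multipliers are real, these flat frames span a flat real form of $H|_{z\neq0}$ on which $P$ is real. For $r>0$, an *$r$-frame* at $t$ is a $P$-orthonormal holomorphic frame over $|z|\le1/r$ that is real on $|z|=1/r$.

In the language of [He03, HS07], an $r$-frame exists exactly when the rescaled TERP-structure is pure and polarized. Existence is an open condition. The frame is unique up to $O(n,\mathbb R)$ and can be chosen smoothly in the parameters.

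Let $h$ be the Hermitian metric on $\mathcal T_M$ for which the value of the frame at $z=0$ is unitary. It is *compatible* with $g$, meaning that $g:\mathcal T_M\to\mathcal T_M^*$ is an isometry. Let $G:\mathcal T_M[[z]]\to H$ be the smooth map sending this value to the frame itself.

The connection matrix along $M$ has a simple pole in $z$ and is real on the circle. Hence
$$G^{-1}\nabla G=\mathbb D_h:=D_h+z^{-1}C+zr^2C^\dagger .\tag{4}$$
Here $D_h$ is the Chern connection, $\dagger$ is the $h$-adjoint, and connections include their $\bar\partial$-parts. We need two known existence results.

**(H1)** *At tame points, $r$-frames exist for large $r$, with Taylor series $f\,e^{zr^2\bar U}(1+O(e^{-cr}))$. The estimate holds coefficientwise, with derivatives, and locally uniformly in the point and the real multipliers.*

This is Dubrovin's argument [Du93, Proposition 2.2]; see also [HS07, §§9–10]. The sectorial flat frames, multiplied by $e^{U/z+zr^2\bar U}$, are real on the circle. They jump across two rays by $1+O(e^{-c(1/|z|+r^2|z|)})$. The Neumann series solves this Riemann–Hilbert problem and gives the estimate.

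**(H2)** *The models have $r$-frames at every point, for every $r$.*

In rank one take $e^{zr^2\bar u}f$. In rank two the monodromy has trace $2-s_{12}^2=2\cos2\pi\alpha$, so $s_{12}=\pm2\cos(\pi/m)$. The symmetrized Stokes matrix is thus positive definite. By [HSa11] this implies that the structure is pure and polarized for $x\ne0$.

At $x=0$, remove the rank one twist $d(t/z)$. Conjugation exchanges the two monodromy eigenlines, so on the circle it sends $v$ to a constant multiple of $w$. The structure is therefore pure. It is polarized because the signature is locally constant.

**Lemma 3.** *Fix $r$. Let $H^\tau$, $0\le\tau\le1$, be a continuous family of such real structures, restricted to closed holomorphic discs. Suppose $r$-frames exist on the whole disc for $\tau=0$, and on its boundary for all $\tau$. Then they exist on the whole disc for all $\tau$.*

*Proof.* The set of good $\tau$ is open. For good $\tau$ and $|z|=1/r$, formula (4) says that $h$ is a harmonic metric for the flat connection at $z$. So the squared norm of a flat section is subharmonic. It is therefore bounded by its boundary values, uniformly in $\tau$.

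Thus flat frames have bounded matrices with respect to the $r$-frames, and the pairing bounds the inverse matrices. The $r$-frames are then uniformly bounded on $|z|=1/r$. By the maximum principle and reflection they are bounded on a larger disc. Montel's theorem shows that the set of good $\tau$ is closed. ∎

## 5. Extension across codimension two

**Proposition 4.** *$\mathcal H$ extends to a Gevrey (TEP)-structure near $0$.*

Choose coordinates $(w,y)\in\mathbb C^2\times\mathbb C^{n-2}$ such that the plane $y=0$ meets $\Sigma$ at most at $0$ and does not lie in the caustic. After rescaling, the sets
$$U_i=\{|w_i|>1,\ |w_1|,|w_2|<7,\ |y|<1\},\qquad i=1,2,$$
miss $\Sigma$, and no slice $y=\text{const}$ lies in the caustic.

It suffices to lift the coordinate frame of $\mathcal T_M$ to a formal frame of $\mathcal H$ on $U_1\cup U_2$. Indeed, the coefficients of $A,B,P$ then extend by Hartogs' theorem. By Lemma 2, the resulting formal structure agrees with $\mathcal H$ off $\Sigma$. Now we apply [KV14, Theorem 1.9]:

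> A locally free Gevrey module defined outside an analytic set of codimension at least two has a locally free extension if its formal completion has one.

The connection and pairing extend by Hartogs' theorem.

Suppose the frame has been lifted holomorphically modulo $z^k$. In a smooth lift modulo $z^{k+1}$, the $\bar\partial$-operator of $\mathcal H$ is $\bar\partial+z^kb$. The obstruction to a holomorphic lift is the class of $b$ in $H^1(U_1\cup U_2,\mathcal O^{n\times n})$.

A Čech cocycle on $U_1\cap U_2$ is a coboundary exactly when its Laurent coefficients with both $w$-exponents negative vanish. On each slice these coefficients are constant multiples of
$$\int b\wedge\bar\partial\chi\wedge w^\nu\,dw_1\wedge dw_2,\qquad\nu\in\mathbb N^2,$$
where $\chi=1$ for $|w|\le4$ and $\chi=0$ for $|w|\ge5$. So it remains to prove the following.

**Claim.** *On each slice, $b$ is an $L^2$-limit of $\bar\partial$-exact forms near $4\le|w|\le5$.*

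Fix a slice. Put $\Omega=\{|w|\le3\}$ and $K=\{2\le|w|\le6\}$. As $r\to\infty$, call a quantity *moderate* if it is $O(r^N)$ for some $N$, and *negligible* if it is $O(r^{-N})$ for all $N$. For series in $z$ this is meant coefficientwise. On $K$ it includes derivatives, unless a norm is specified.

### Step 1. An approximate harmonic metric on $K$

We glue models, as is done for Hitchin's equations in [MSWW16]. By (H2), the models give one pair $(h,G)$ near the caustic and another off the caustic. Each is independent of local choices and satisfies (4).

Both pairs are moderate on compact subsets of their domains. This is clear in rank one. For the rank two block, use its homogeneity, which costs only powers of $r$. If $|x|\le r^{-2/m}$, rescale to $r=1$ and $|x|\le1$. Otherwise rescale to $|x|=1$ and use (H1).

By (H1), the two pairs differ negligibly on compact subsets of the overlap. Interpolate with a fixed cutoff function, linearly for $G$ and geodesically for $h$. The latter preserves compatibility. We obtain a moderate pair $(h',G)$ on $K$, with $h'$ compatible, $G\equiv1$ modulo $z$, and
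$$G^{-1}\nabla G=\mathbb D_{h'}+\text{negligible}.\tag{5}$$
In particular, the curvature $\mathbb F_{h'}$ of $\mathbb D_{h'}$ is negligible.

### Step 2. The Chern–Simons number

For a connection $\mathbb D$ on $\mathcal T_M|_{\partial\Omega}$ with Laurent series coefficients, put $\mathrm{CS}(\mathbb D)=\int_\Omega\operatorname{tr}\mathbb F^2$, where $\mathbb F$ is the curvature of any extension to $\Omega$. This equals the integral of the Chern–Simons form over $\partial\Omega$. It is invariant under gauge transformations congruent to $1$ modulo $z$, because these extend to $\Omega$.

We first find a smooth identification $\mathcal T_M[[z]]\cong\mathcal H$ on $K$, equal to the identity modulo $z$, in which
$$\nabla=D+z^{-1}C+O(z).\tag{6}$$
A partition of unity reduces this to a local statement. A local holomorphic isometry gives $\nabla=D+z^{-1}C+a+O(z)$ with $a$ skew. By (2) and flatness, $[C,a]=0$. We need $a=[C,\varphi]$ for some endomorphism $\varphi$, since the gauge transformation $1-z\varphi$ then removes $a$.

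Between different blocks $i,j$, take $\varphi_{ij}=a(e_i)_{ij}$. On a rank one block, $a=0$. On a rank two block, skewness and $[C,a]=0$ force $a$ to be a multiple of $\operatorname{diag}(1,-1)\,dx$ in the basis $v,w$. This is of the required form, because $\operatorname{diag}(1,-1)=[N,C(\partial_x)]$, where $Nw=v$ and $Nv=0$. This proves (6).

Extend (6) from $\partial\Omega$ to $\Omega$ as $D+z^{-1}C+za_1+\cdots$. By (2), its curvature is $F_D+[C,a_1]+O(z)$. Since $F_D$ has type $(2,0)$ and $C$ has type $(1,0)$, the terms of the square that contain $F_D$ vanish on a surface. Also $\operatorname{tr}[C,a_1]^2=0$, because $C\wedge C=0$. So the $z^0$-coefficient of $\mathrm{CS}(\nabla)$ is zero.

For any metric $h$, put $\Phi=F_h+r^2[C,C^\dagger]$ and $\Psi=r\,\bar\partial C^\dagger$. Then
$$\operatorname{tr}\mathbb F_h^2=\operatorname{tr}\Phi^2+2\operatorname{tr}(\Psi^\dagger\wedge\Psi),\tag{7}$$
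which is independent of $z$. Together with (5), this shows that $\mathrm{CS}(\mathbb D_{h'})$ is negligible.

### Step 3. The Dirichlet problem

A Higgs bundle on a compact Kähler manifold with nonempty boundary has a unique Hermitian–Einstein metric with Einstein constant zero and prescribed boundary values ([Do92]; for Higgs bundles, [ZZZ21]). Apply this to $(\mathcal T_M|_\Omega,rC)$. We get a metric $h$ with $\Phi$ primitive and $h=h'$ on $\partial\Omega$.

Since $C$ is $g$-symmetric, the $g$-dual of $h$ solves the same problem. By uniqueness, $h$ is compatible with $g$.

We now combine Simpson's Chern–Weil argument [Si88] with a boundary term as in [Do92]. The form $\Phi$ is skew-Hermitian and anti-self-dual. So both terms in (7) are nonnegative, and
$$\mathrm{CS}(\mathbb D_h)\ge c\,\|\Psi\|^2_{L^2(\Omega,h)} .$$

Put $\varrho=|w|^2-9$. Near $\partial\Omega$ write $h=h'(1+\varrho s)$, with $s$ self-adjoint. On $\partial\Omega$ we have $\mathbb D_h-\mathbb D_{h'}=s\,\partial\varrho$. The transgression formula gives
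$$\mathrm{CS}(\mathbb D_h)=\mathrm{CS}(\mathbb D_{h'})+2\int_{\partial\Omega}\partial\varrho\wedge\operatorname{tr}(s\,\mathbb F_{h'})+\int_{\partial\Omega}\operatorname{tr}(s^2)\,\partial\varrho\wedge\bar\partial\partial\varrho .$$
The form $\partial\varrho\wedge\bar\partial\partial\varrho$ is $U(2)$-invariant, and its integral is $\int_\Omega(\bar\partial\partial\varrho)^2<0$. So it is a negative multiple of the volume form of the sphere. Hence, with $c,c'>0$ independent of $r$,
$$c\|\Psi\|^2+c'\|s\|_{L^2(\partial\Omega)}^2\le(\text{negligible})\cdot\big(1+\|s\|_{L^2(\partial\Omega)}\big).$$
Therefore $\|\Psi\|_{L^2(\Omega,h)}$ is negligible.

### Step 4. The metrics $h^{\pm1}$ are moderate in supremum norm

For a coordinate field $X$ of $M$, the endomorphism $X\circ$ is holomorphic and commutes with $C$. By the Bochner formula and the Hermitian–Einstein equation, $|X\circ|_h^2$ is subharmonic. Its boundary values are moderate, so it is moderate on $\Omega$.

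Put $\phi=\log\operatorname{tr}h$, computed in the coordinate frame. The equation and [Si88, Lemma 3.1] now give $\Delta\phi\ge-r^N$. Here and below $N$ may be enlarged.

Next we use compatibility, as in [LM23]. Let $\delta$ be an equation of the caustic on the slice, with $|\delta|\le1$. At a semisimple point, the idempotents $e_i$ have coordinates $O(|\delta|^{-N})$. For the normalized idempotents $f_i$, compatibility gives
$$|f_i|_h^2=|e_i\circ|_h\le r^N|\delta|^{-N}.$$
The coordinate fields have coefficients $O(|\delta|^{-N})$ in the basis $f_i$. So $\phi\le N\log r-N\log|\delta|$.

The function $\max(\phi,N\log r)$ is constant near $\partial\Omega$. Extend it by this constant, and apply the mean value inequality on balls of radius $r^{-N}$. The average of $-\log|\delta|$ over such a ball is $O(\log r)$, by Jensen's inequality and the local integrability of a small negative power of $|\delta|$. Thus $\phi\le O(\log r)$, so $h$ is moderate. Compatibility gives the same bound for $h^{-1}$.

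### Step 5. Proof of the Claim

On $|w|\le6$ define $\beta=r^2C^\dagger$, using $h$ on $\Omega$ and $h'$ outside. This $(0,1)$-form is continuous and piecewise smooth, and $\beta\wedge\beta=0$. By the previous steps, $\beta$ is moderate in $L^\infty$ and $\bar\partial\beta$ is negligible in $L^2$.

After an arbitrarily small shrinking of a ball, there is a homotopy formula $1=\bar\partial T+T\bar\partial$ on $(0,1)$-forms, with integral operators $T$ bounded on $L^2$ and on $L^\infty$. For $j\le k$ define
$$\gamma_0=1,\qquad\gamma_j=-T(\beta\gamma_{j-1}),\qquad \theta_j=\bar\partial\gamma_j+\beta\gamma_{j-1},\qquad\theta_0=0 .$$
Each $\gamma_j$ is moderate in $L^\infty$. Since $\beta\wedge\beta=0$,
$$\theta_j=T\big((\bar\partial\beta)\gamma_{j-1}-\beta\wedge\theta_{j-1}\big).$$
So each $\theta_j$ is negligible in $L^2$.

Put $\gamma=\sum\gamma_jz^j$. By (5), $\bar\partial_{\mathcal H}(G\gamma)$ is negligible in $L^2$ modulo $z^{k+1}$ near $4\le|w|\le5$. Write $G\gamma=1+z\sigma_1+\cdots$ in the frame used to define $b$. The coefficient of $z^k$ says that $\bar\partial\sigma_k+b\to0$ in $L^2$. This proves the Claim and Proposition 4. ∎

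## 6. Proof of Theorem A

### Convergence and uniqueness

Let $H$ be the extension given by Proposition 4. Under $z=\partial_\lambda^{-1}$ and $\lambda=z^2\nabla_{\partial_z}$, a Gevrey (TE)-structure is a lattice in a holonomic microdifferential system on $M\times\mathbb C_\lambda$; see [Mal83] and [KV14, §4]. Our system is simple at tame points.

By Kashiwara and Kawai [KK81, Ch. V], a holonomic system that is regular on a dense open subset of its support is regular, and so are its non-characteristic restrictions. The restriction to $\{0\}\times\mathbb C$ is $H_0[z^{-1}]$. Being regular, it has a basis over the Gevrey Laurent series in which $\nabla_{z\partial_z}$ has a constant matrix.

The lattice $H_0$ has a basis whose coordinates in this basis are Laurent polynomials. In that frame $B|_{t=0}$ converges. So does $P|_{t=0}$, since it is a formal solution of a regular singular equation.

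Extend this frame by Lemma 1(a). Solve (1) holomorphically for $z\neq0$, with initial value $B|_{t=0}$. The solution has the same Taylor series in $t$ as $B$. It therefore contains no negative powers of $z$, and $B$ converges. The same argument applies to $P$.

Given two convergent structures, we may assume that both induce $g$. The isomorphism of Lemma 2 converges at $t=0$ by regularity, and then everywhere by the same argument. This proves (1) and the regularity in (3).

### Local description at a collision

Let $Z$ be the set where $E\circ$ has at most $n-2$ distinct eigenvalues. It has codimension at least two, by $(*)$ and the local product decomposition.

Let $t^0\notin Z$ be a non-tame point. Near $t^0$, the isomorphism between $H$ and the model is Gevrey. Its Borel transform converges in a fixed disc, and solves a Volterra equation that is singular only at the points $u_i-u_j$. So it is summable, uniformly near $t^0$, in two opposite generic directions.

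Consequently $H$ is obtained from the model by regluing two sectors with constant block unitriangular matrices $S_\pm$. The blocks correspond to the $n-1$ distinct eigenvalues at $t^0$, and the pairing determines $S_-$ from $S_+$. Conversely, by the Malgrange–Sibuya theorem with parameters [Sab02, II.6], every such $S_+$ defines a structure near $t^0$, depending continuously on $S_+$.

At nearby tame points, the full Stokes matrix is the product of $S_+$ and the Stokes matrix of the model. Hence the multipliers of the colliding pair are those of the model, namely $0$ or $\pm2\cos(\pi/m)$.

### Integrality

On the tame locus put
$$\ell(t)=\min\{|u_i-u_j|:\ s_{ij}(t)\notin\Lambda\}\in(0,\infty].$$
Fix a tame point $t^0$. Each Stokes factor at $t^0$ is the ordered product of the factors into which it splits at a nearby point $t$. So $s_{ij}(t^0)-s_{ij}(t)$ is an integer polynomial in the multipliers $s_{ab}(t)$ of pairs that are strictly closer at $t^0$.

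By induction on the distance, $s_{ij}(t)-s_{ij}(t^0)\in\Lambda$ whenever $|u_i-u_j|\le\ell$ at $t^0$. So near $t^0$, the function $\ell$ is either identically infinite or the minimum of $|u_i-u_j|$ over a fixed set of pairs.

Suppose $\ell$ is finite somewhere. Then $-\log\ell$ is a finite plurisubharmonic function on the connected tame locus. By the local description, it is bounded above near each non-tame point outside $Z$. It therefore extends plurisubharmonically to $M\setminus Z$, and then across $Z$ by the Grauert–Remmert theorem.

In particular, $-\log\ell$ is bounded above near $0$. This is impossible, since all $u_i$ tend to $0$. This proves (2), and so $H$ has a real form.

### Positivity and the Frobenius structure

At a non-tame point outside $Z$, deform the model to $H$ through the real matrices $1+\tau(S_+-1)$. Cover a neighbourhood by small parallel discs whose boundaries lie in a compact set of tame points. Then (H1), (H2) and Lemma 3 give $r$-frames on this neighbourhood for all large $r$. Hence on each compact subset of $M\setminus Z$, $r$-frames exist for all large $r$.

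Choose a plane that meets $Z$ at most at $0$. For small $\varepsilon>0$, apply Lemma 3 to the discs
$$\{|w_1|\le\varepsilon,\ w_2=(1-\tau)\varepsilon\}.$$
Their boundaries and the initial disc form a compact set missing $Z$. So $H_0$ has $r$-frames for all large $r$. In the terminology of [HS07], it *induces a nilpotent orbit*.

A regular singular TERP-structure that induces a nilpotent orbit defines a polarized mixed Hodge structure. This is [HS07, Theorem 9.3], which rests on work of Mochizuki. It proves (3).

For such a structure, M. Saito's construction, applied to Deligne's splitting of the Hodge filtration, gives a frame of $H_0$ with $P$ constant, $B=B_0+zB_1$ and $B_1$ diagonal ([SaM89, §3], [He02, §§7.4 and 11.1], [He03, §7]). Lemma 1(c) now gives (4). ∎

## 7. Flat structures and new Frobenius manifolds

*Proof of Theorem C.* Take $M$ to be a small ball. Let $M'$ be the complement of the image of $\operatorname{Sing}L$, and let $L'$ be its preimage. Condition $(*)$ holds, so $M$ has an Euler field. Since $M\setminus M'$ has codimension at least three, Scheja's theorem gives $H^1(M',\mathcal O)=0$. As $\mathcal O_L$ is free over $\mathcal O_M$, also $H^1(L',\mathcal O)=0$.

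Suppose $\omega_{L'}^{\otimes N}$ is trivial. Invariant metrics correspond to local generators of $\omega_{L'}$. Choose these to be $N$-th roots of one global generator.

Theorem A, applied to the irreducible factors, gives local (TEP)-structures on $M'$ inducing these metrics. On overlaps the metrics differ by a constant on each factor. After rescaling the pairing on each summand, Lemma 2 gives Gevrey isomorphisms of the underlying (TE)-structures. These are unique by (3), so the local structures glue.

Since $H^1(M',\mathcal O)=0$, the glued module is formally free. It extends to $M$ by [KV14, Theorem 1.9], and Lemma 1 gives a compatible flat structure.

Conversely, let $D$ be a compatible flat structure with flat coordinates $\tau$. We use a version of the half-form condition in Lagrangian quantization; compare [BGKP16].

Let $\Gamma$ be the connection matrix in the idempotent frame. From $DC=0$ we get $\Gamma^i_j\wedge(du_i-du_j)=0$. Flatness then gives $d\Gamma^i_i=0$. So the forms $\Gamma^i_i$ define a closed holomorphic 1-form on $L'$ minus the ramification divisor $R$.

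We have $\sum_i\Gamma^i_i=-d\log\det(\partial u/\partial\tau)$. At a generic caustic point, this determinant is $x^{1/2}$ times a unit. So the closed form has period $-\pi i$ around every component of $R$.

The Gysin sequence gives $c_1(\omega_{L'})=[R]=0$ in $H^2(L',\mathbb C)$. The group $\operatorname{Pic}L'$ injects into the finitely generated group $H^2(L',\mathbb Z)$. Hence $\omega_{L'}$ is torsion. ∎

*Proof of Corollary D.* We use Givental's versal unfolding [Gi88]. Let $W\subset\mathbb C^{2k}$ be a reduced Cohen–Macaulay Lagrangian germ. After splitting off a smooth factor [Gi88], we may assume it has embedding dimension $2k$.

Choose linear Darboux coordinates $(x,\xi)$ with $x$ finite on $W$. Choose monomials $\varphi_1,\dots,\varphi_n$ in $\xi$, including $1$ and all $\xi_i$, that form a basis of $\mathcal O_W/(x)$. Put
$$L=\Big\{(x,\xi,t)\in W\times\mathbb C^n:\ x+\sum_a t_a\,\partial\varphi_a/\partial\xi=0\Big\}\cong W\times\mathbb C^{n-k}.$$
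Then $\mathcal O_L$ is free over $\mathbb C\{t\}$ with basis $\varphi_a$. So $\partial_a\mapsto\varphi_a$ defines a multiplication on $\mathbb C^n$ with spectrum $L$.

The canonical 1-form $\sum\varphi_a\,dt_a=d(\sum t_a\varphi_a)+x\,d\xi$ is closed on the smooth locus of $L$. We therefore have an irreducible generically semisimple F-manifold. If $W$ is normal and Gorenstein, Theorem A applies. ∎

**Examples.** The cones over the Legendrian varieties $LG(3,6)$, $Gr(3,6)$, $OG(6,12)$ and $E_7/P_7$ [LaM07] are normal and Gorenstein. Their degrees are $16$, $42$, $286$ and $13110$, so we obtain homogeneous Frobenius manifolds of these dimensions. Their spectra are not hypersurface singularities. Hence they come neither from unfoldings of isolated hypersurface or boundary singularities nor from Coxeter groups.

The cone over the Legendrian variety $\mathbb P^1\times Q^m$, $m\ge3$, is Cohen–Macaulay with an isolated singularity. Its canonical class $(-2,-m)$ is not proportional to the hyperplane class $(1,1)$. By Theorem C, it gives an F-manifold with normal spectrum and no compatible flat structure.

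## 8. Proof of Theorem B

By Lemma 1, it suffices to exclude formal flat structures in (1) and formal Frobenius structures in (2).

### The first example

On $\mathbb C^n$ with coordinates $(t,x,y,w_4,\dots,w_n)$, take canonical coordinates
$$u_1=t,\qquad u_2=t+x^3,\qquad u_3=t+x^2y,\qquad u_j=t+w_j^3 .$$
Then $e=\partial_t$, and the remaining nonzero products of coordinate fields are
$$\partial_x\circ\partial_x=3x^2\partial_x+(4y^2-6xy)\partial_y,\qquad \partial_x\circ\partial_y=2xy\,\partial_y,$$
$$\partial_y\circ\partial_y=x^2\partial_y,\qquad\partial_{w_j}\circ\partial_{w_j}=3w_j^2\partial_{w_j}.$$
The F-manifold identity holds by continuity. The germ at $0$ is irreducible. It has an Euler field giving $t$ weight $1$ and the other coordinates weight $1/3$.

Suppose there are flat coordinates, with $e=\partial/\partial\tau^0$. After a linear change, $\tau^0=t+\phi$ and $(\tau^1,\tau^2,\dots)=(x,y,\dots)+O(2)$, where $\phi$ and the $\tau^a$, $a\ge1$, are independent of $t$. For indices $a,b,c\ge1$, the structure constants are
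$$c_{ab}^c=m_{ab}^c-\delta_b^c\,\partial_a\phi-\delta_a^c\,\partial_b\phi+O(3).$$
Here $m_{ab}^c$ are the quadratic coefficients displayed above.

Since $c_{ab}^c=\partial_a\partial_bF^c$, we have the identity
$$3\,\partial_2^2c_{11}^2+2\,\partial_1\partial_2(c_{11}^1-2c_{12}^2)+\partial_1^2(c_{22}^2-2c_{12}^1)=0 .$$
The function $\phi$ drops out of each term. At the origin, the left side equals
$$3\,\partial_y^2(4y^2-6xy)+2\,\partial_x\partial_y(3x^2-4xy)+\partial_x^2(x^2)=24-8+2=18 .$$
This contradiction proves (1).

### The second example

We make the multiplication degenerate to a conformal structure that is not flat, in the manner of Penrose's plane wave limit.

Let $\mathbb A=\mathbb C[\lambda]/(\lambda^5-\lambda^4-1)$, a semisimple algebra, and let $k=12$. In coordinates $(t,x,y,v,s)$ put $Y=x^2y$, $V=x^5v$, $S=x^{k+4}s$, and
$$Q=\frac{k+2}{2k}Y^2+\frac{k+5}{k}V^2-\frac{(k+2)^2}{k^2}Y^2V+\kappa Y^3V,$$
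where $\kappa$ is a constant. Pull back the constant multiplication of $\mathbb A$ by
$$u=t+x^k\big(\lambda+Y\lambda^4+V\lambda^2+(Q+S)\lambda^3\big).$$
The Euler field is $t\partial_t+\frac1k\big(x\partial_x-2y\partial_y-5v\partial_v-(k+4)s\partial_s\big)$.

The partial derivatives of $u$ are $1$, $x^{k-1}a_x$, $x^{k+2}a_y$, $x^{k+5}a_v$ and $x^{2k+4}\lambda^3$, where
$$a_x=k\lambda+(k+2)Y\lambda^4+(k+5)V\lambda^2+\big(kQ+2YQ_Y+5VQ_V+(2k+4)S\big)\lambda^3,$$
$$a_y=\lambda^4+Q_Y\lambda^3,\qquad a_v=\lambda^2+Q_V\lambda^3 .$$
The elements $1,a_x,a_y,a_v,\lambda^3$ form a basis of $\mathbb A$. Let $\varepsilon$ be the last coordinate in this basis. Counting powers of $x$ gives, modulo $x^{k-7}=x^5$,
$$\partial_i\circ\partial_j\equiv\gamma_{ij}\partial_s,\qquad \partial_s\circ\partial_i\equiv\partial_s\circ\partial_s\equiv0\qquad(i,j\in\{x,y,v\}).\tag{8}$$
Here $\gamma_{ij}=x^{d_i+d_j}\varepsilon(a_ia_j)$, with $(d_x,d_y,d_v)=(-3,0,3)$.

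We have $\varepsilon(\lambda^2)=-Q_V$ and $\varepsilon(\lambda^4)=\varepsilon(\lambda^5)=-Q_Y$. Also $\varepsilon(\lambda^8)\equiv1$ modulo $(Y,V,S)$. Hence
$$\varepsilon(a_xa_y)\equiv-kQ_Y+(k+2)Y\equiv0\mod (Y^2,V,S),$$
$$\varepsilon(a_x^2)\equiv-k^2Q_V-2k(k+2)YQ_Y+(k+2)^2Y^2+2k(k+5)V\equiv0\mod (Y^3,YV,V^2,S).$$
So all $\gamma_{ij}$ are holomorphic, and
$$\gamma=2k\,dx\,dv+dy^2+O(3).$$
Modulo $x^5$, $\gamma$ is independent of $s$. We have obtained an irreducible generically semisimple germ with Frobenius tangent algebras.

The constant $\kappa$ enters the $a_i$ and $\varepsilon$ only through the ideal $(Y^3,Y^2V)$. It enters $\varepsilon(a_x^2)$ as $-k^2\kappa Y^3$ modulo $(Y^4,Y^2V,Y^3S)$. So its only contribution to the 3-jet of $\gamma$ is $-k^2\kappa\,y^3dx^2$.

The Cotton tensor of $\gamma$ at $0$ is linear in the cubic terms. The term $y^3dx^2$ contributes the Ricci tensor $-3y\,dx^2$, and hence a nonzero Cotton tensor. So for all but one value of $\kappa$, the Cotton tensor of $\gamma$ is nonzero at $0$. Fix such a value.

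Suppose $\eta$ is a Frobenius metric, with connection $D$. Write $\eta(e,\cdot)=d\sigma$ with $\sigma(0)=0$. By (8) and nondegeneracy, $\partial_s\sigma(0)\ne0$. So $N=\{t=\sigma=0\}$ has coordinates $(x,y,v)$, and $\eta|_N$ is conformal to $\gamma$ up to $O(5)$.

Put $c(X_1,X_2,X_3)=\eta(X_1\circ X_2,X_3)$ and $q=D\,dt$. By (8), the product of the three fields $X_i-dt(X_i)e$ is $O(5)$. Expand this relation, apply $d\sigma$, and differentiate. For vectors tangent to $N$ we obtain
$$(D_{X_0}c)(X_1,X_2,X_3)=\sum_{\text{cyclic in }1,2,3}q(X_0,X_1)\,\eta(X_2,X_3)+O(4).$$
The left side is symmetric in $X_0,X_1$. Antisymmetrize in these two, and contract $X_1$ with $X_3$ on $N$. This gives $3q=(\operatorname{tr}q)\,\eta+O(4)$ on $N$.

Since also $D\,d\sigma=0$, the submanifold $N$ is totally umbilic up to $O(4)$. The ambient metric is flat. By the Gauss equation and the Bianchi identity, the curvature of $N$ is constant up to $O(4)$. So the Cotton tensor of $\eta|_N$ vanishes at $0$.

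The Cotton tensor is conformally invariant in dimension three, so this contradicts the choice of $\kappa$. This proves (2). ∎
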